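\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{no}[thm]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\bd}{\mathbf d}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Unipotent Representations and Coherent States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of H.~He's theorem attaching irreducible unitary representations to the special nilpotent orbits of the real orthogonal and symplectic groups. A whole chain of theta lifts is treated as one integral. Laplace's method, applied to a translated Gaussian, shows both that the integral is nonzero and that the associated variety contains the orbit.
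\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Arthur, Barbasch and Vogan predicted that a special nilpotent orbit carries irreducible unitary representations with a prescribed infinitesimal character and associated variety (see \cite{bv85}). For $O(p,q)$ and $Sp_{2n}(\R)$, such representations were constructed by He \cite{he}. The aim of this paper is a short proof of He's theorem. We first recall the known proofs, then explain the method, and then state the results.

\subsection{Nilpotent orbits and unitary representations}

The essential case is that of a rigid orbit, where parabolic induction is not available. He starts from a character of a small group and applies a sequence of theta lifts, each given by Li's integral of matrix coefficients \cite{li}. The main difficulty is to show that no lift vanishes. For this He compares a composite of two lifts with parabolic induction, using the structure of a degenerate principal series. He then identifies the nonzero summands by means of induced real orbits, Pan's orbit correspondence, and Przebinda's theorem on associated varieties \cite{pr93}.

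Much more is now known. Barbasch, Ma, Sun and Zhu \cite{bmsz} construct all special unipotent representations of the real classical groups, computing the associated cycle at every step of the theta lifting. Yu \cite{yu} constructs those attached to quasi-distinguished dual orbits by deformation quantization, and deduces their unitarity from the Hodge-theoretic criterion of Davis and Mason-Brown \cite{dm}. For quasisplit classical groups, unitarity also follows from the endoscopic classification \cite{ar,aam}. General Arthur packets are treated in \cite{aimv}. We use none of these results, and we do not address classification.

\subsection{Theta correspondences and a single integral}

Let $G$ be the isometry group of a real orthogonal or symplectic space $V$, and let $X\in\f g$ be nilpotent of order $k$. The spaces $V_j=V/\ker X^{k-j}$ are alternately orthogonal and symplectic. Let $G_j$ be their isometry groups. The group $H=G_1\times\dots\times G_{k-1}$ acts on the symplectic space $W=\bigoplus_j\Hom(V_j,V_{j-1})$ and commutes with $G$. On the oscillator representation $\omega$ of $W$ we consider the $G$-invariant form
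\[
B(\phi,\psi)=\int_H\ip{\omega(h)\phi}{\psi}\,dh .
\]
For example, if $X\in\f{sp}_{16}(\R)$ has Jordan type $(3^2,2^4,1^2)$, then $H=Sp_2(\R)\times O(p,q)$ with $p+q=8$, and $\dim W=144$.

The quotient maps $V_j\to V_{j-1}$ make up a point $x\in W$. The moment map of $H$ vanishes at $x$, and $H$ acts freely and properly near $x$. Take for $\phi=\psi$ the Gaussian translated to $tx$. As $t\to\infty$ the integrand concentrates at $h=1$ and does not oscillate there, so $t^{\dim H}B(\phi,\phi)$ has a positive limit. The same computation puts $X$ in the associated variety. This replaces all the nonvanishing machinery described above. Since nothing has to be irreducible at the intermediate stages, Howe's duality theorem is not needed either.

Most of the ingredients have a history. The space $W$ is that of Kraft and Procesi \cite{kp}, and $B$ is the iterate of Li's integral that underlies \cite{he}. The view of such averages as quantized symplectic reduction is Landsman's \cite{la}. Our convergence condition is an analogue of the one for good quivers in \cite{gw}; see \cite{ga} for related integrals. The positivity argument follows \cite{he03,hls,bmsz}, and the upper bound for the associated variety follows \cite{pr93}. Lemma~\ref{gauss} is a form of an estimate of Cordero, Nicola and Trapasso \cite{cnt}. Nelson and Venkatesh \cite{nv} evaluate integrals of matrix coefficients on microlocalized vectors in the Gan--Gross--Prasad setting. What is new here, as far as we know, is the use of this last idea on the whole Kraft--Procesi space (Section~\ref{nonvan}).

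\subsection{Main Results}

Let $\mc O_{\bd}$ be the nilpotent $G_\C$-orbit with Young diagram $\bd$, and let $\bd^t=(m_1\ge\dots\ge m_k>0)$ be the column lengths. The following are the two main theorems of \cite{he}.

\begin{main}\label{one}
Let $G=Sp_{2n}(\R)$, or $G=O(p,q)$ with $p+q$ even. Let $\mc O_\bd$ be special and rigid, and let $\mc O$ be a real nilpotent orbit of $G$ in $\mc O_\bd$. Then the $m_i$ are even and distinct. There is a nonempty set $\mc N(\mc O)$ of irreducible unitary representations $\pi$ of $G$ with $\mc V(\Ann\pi)=\overline{\mc O_\bd}$ and with infinitesimal character
\begin{align*}
&\bigl(\rho(\f{sp}_{m_1}),\rho(\f o_{m_2}),\rho(\f{sp}_{m_3}),\dots\bigr)&&\text{if }G=Sp_{2n}(\R),\\
&\bigl(\rho(\f o_{m_1}),\rho(\f{sp}_{m_2}),\rho(\f o_{m_3}),\dots\bigr)&&\text{if }G=O(p,q).
\end{align*}
\end{main}

\begin{main}\label{two}
Let $G=Sp_{2n}(\R)$ or any $O(p,q)$. If $\mc O_\bd$ is special and meets $\f g$, then $G$ has an irreducible unitary representation $\pi$ with $\mc V(\Ann\pi)=\overline{\mc O_\bd}$.
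\end{main}

Both follow from a more general statement. Put $\epsilon=1$ and $\wt G=G$ if $G$ is orthogonal. Put $\epsilon=-1$ and let $\wt G$ be the metaplectic cover if $G$ is symplectic. Call $\bd$ \emph{good} if
\begin{enumerate}
\item[(a)] all $m_i$ have the same parity, and
\item[(b)] $m_i>m_{i+1}$ whenever $i<k$ and $(-1)^{i-1}\epsilon=1$.
\end{enumerate}
Let $\mc I_+(m)=(\frac m2-1,\frac m2-2,\dots)$, with $\lfloor m/2\rfloor$ entries, and $\mc I_-(m)=(\frac m2,\frac m2-1,\dots)$, with $\lceil m/2\rceil$ entries. Thus $\mc I_+(m)=\rho(\f o_m)$, and $\mc I_-(m)=\rho(\f{sp}_m)$ for even $m$.

\begin{main}\label{three}
Let $\mc O$ be a real nilpotent orbit of $G$ whose diagram $\bd$ is good. There is a nonempty finite set $\mc N(\mc O)$ of irreducible unitary representations $\pi$ of $\wt G$ with $\mc V(\Ann\pi)=\overline{\mc O_\bd}$ and with infinitesimal character
\[
\bigl(\mc I_\epsilon(m_1),\mc I_{-\epsilon}(m_2),\mc I_\epsilon(m_3),\dots\bigr).
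\]
If the $m_i$ are even, these representations factor through $G$.
\end{main}

\noindent\textbf{Remark.} The good orbits include the whole class $\mc U$ treated in the body of \cite{he}, for the metaplectic and odd orthogonal groups as well. The sign patterns excluded there need not be excluded here.

\section{Invariants}

In this section we fix conventions and explain why a possibly reducible representation is enough.

\begin{no}
Let $U(\f g)=\bigcup_rU_r(\f g)$ be the complex enveloping algebra. Let $u\mapsto\check u$ be the anti-automorphism equal to $-1$ on $\f g$. We identify $\f g_\C^*$ with $\f g_\C$ by the trace form, so the symbol $\sigma_r(u)$ of $u\in U_r(\f g)$ is a homogeneous polynomial of degree $r$ on $\f g_\C$. For a two-sided ideal $I$, the \emph{associated variety} $\mc V(I)$ is the common zero set of the $\sigma_r(u)$ with $r\ge0$ and $u\in I\cap U_r(\f g)$. For a unitary representation $\Pi$, the ideal $\Ann\Pi$ is the annihilator of its smooth vectors.
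\end{no}

The Harish-Chandra isomorphism identifies $U(\f g)^G$ with the polynomials in $\lfloor\frac12\dim V\rfloor$ variables that are invariant under permutations and sign changes. In particular $\check z=z$ on $U(\f g)^G$. Let $\chi_\lambda$ be evaluation at $\lambda$. As in \cite{he}, $\Pi$ has \emph{infinitesimal character} $\lambda$ if $\ker\chi_\lambda\subset\Ann\Pi$.

\begin{lem}\label{irr}
Let $\Pi$ be a unitary representation of $\wt G$ with an infinitesimal character. Suppose that $\mc V(\Ann\Pi)$ meets $\mc O_\bd$ and lies in $\overline{\mc O_\bd}$. Then the classes of irreducible subrepresentations $\pi\subset\Pi$ with $\mc V(\Ann\pi)=\overline{\mc O_\bd}$ form a nonempty finite set.
\end{lem}

\begin{proof}
The center of $U(\f g)$ is finite over $U(\f g)^G$, so it acts through a finite-dimensional quotient. We use two theorems of Harish-Chandra (see \cite{wa}). A smooth vector that is finite under this center and under a maximal compact subgroup generates a representation of finite length. Only finitely many irreducible representations have a given infinitesimal character. Hence $\Pi$ is a Hilbert sum of copies of finitely many irreducibles $\pi_1,\dots,\pi_s$. Then $\Ann\Pi=\bigcap_i\Ann\pi_i$ and $\mc V(\Ann\Pi)=\bigcup_i\mc V(\Ann\pi_i)$. Each term of the union is closed and $G_\C$-stable, and one of them meets $\mc O_\bd$.
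\end{proof}

\section{Nilpotent Orbits}

We recall the classification of orbits and then construct the point $x$. The result needed later is Lemma~\ref{point}.

\subsection{Young diagrams}

Here $G_\C$ is the complex symplectic group or the full complex orthogonal group. The following facts are in \cite[\S\S6.2, 6.3, 7.3, 9.3]{cm}.
\begin{enumerate}
\item[(Y1)] If $X\in\mc O_\bd$, then $\overline{\mc O_\bd}=\{Y\in\f g_\C:\rank Y^i\le\rank X^i\text{ for all }i\}$.
\item[(Y2)] Every symplectic orbit meets $\f{sp}_{2n}(\R)$. An orthogonal orbit with $|\bd|=p+q$ meets $\f o(p,q)$ if and only if $\bd$ has at least $|p-q|$ odd rows.
\item[(Y3)] In types $C$ and $D$, an orbit is special if and only if each odd column length has even multiplicity. In type $B$, it is special if and only if each even column length has even multiplicity.
\item[(Y4)] If $\bd$ has two columns of the same length $a$, deleting them gives a diagram $\bd'$ of the same type. The orbit $\mc O_\bd$ is induced from the orbit $\{0\}\times\mc O_{\bd'}$ of the Levi subalgebra $\f{gl}_a\times\f g'_\C$.
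\end{enumerate}

\subsection{The chain attached to a nilpotent element}

A \emph{formed space} is a finite-dimensional real vector space with a nondegenerate bilinear form that is symmetric (sign $1$) or skew (sign $-1$). For a linear map $y$ between formed spaces, define $y^*$ by $(yv,w)=(v,y^*w)$.

\textbf{Until the proof of Theorem~\ref{three} is complete, we fix $X\in\mc O$ and assume that $\bd$ is good.} Put $V_k=V$ and $X_k=X$. Given a formed space $V_j$ with isometry group $G_j$, and $X_j\in\f g_j$, let
\[
x_j:V_j\to V_{j-1}:=V_j/\ker X_j,\qquad (x_jv,x_jw):=(v,X_jw),\qquad X_{j-1}:=x_jx_j^*,
\]
where $x_j$ is the quotient map. Then $V_{j-1}$ is a formed space of the opposite sign, $X_{j-1}\in\f g_{j-1}$, and $x_j^*x_j=X_j$. Since $X_{j-1}x_j=x_jX_j$, we have $V_j=V/\ker X^{k-j}$. In particular $V_0=0$.

\begin{no}
Let $\epsilon_j=(-1)^{k-j}\epsilon$ be the sign of $V_j$, and put
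\[
n_j=\dim V_j=\rank X^{k-j},\qquad c_j=n_j-n_{j-1}=m_{k+1-j},\qquad \gamma_j=\tfrac12(c_j-\epsilon_j).
\]
\end{no}

Conditions (a) and (b) give $c_{j+1}\ge c_j+2$ when $\epsilon_j=-1$, and $c_{j+1}\ge c_j$ always. Hence
\begin{equation}\label{good}
\gamma_j\le\gamma_{j+1},\qquad n_{j-1}\equiv n_{j+1}\pmod 2\qquad(1\le j<k).
\end{equation}

The space $W_j=\Hom(V_j,V_{j-1})$ has the symplectic form $\Omega(y,z)=\tr(y^*z)$. The group $G_{j-1}\times G_j$ acts on it by $(g,g')\cdot y=gyg'^{-1}$. For $A\in\f g_{j-1}$ and $A'\in\f g_j$,
\begin{equation}\label{moment}
\Omega(y,A\cdot y)=\tr(yy^*A),\qquad\Omega(y,A'\cdot y)=-\tr(y^*yA').
\end{equation}
Give each $V_j$ a Euclidean norm for which its form has an orthogonal matrix, and give $W_j$ the Hilbert--Schmidt norm. Then $\Omega$ also has an orthogonal matrix. Put
\[
W=W_1\oplus\dots\oplus W_k,\qquad x=(x_1,\dots,x_k),\qquad H_j=G_1\times\dots\times G_{j-1},\qquad H=H_k.
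\]
For an operator $g$ on a Euclidean space, let $\delta_g(w,w')$ be the distance from $(w,w')$ to the graph of $g$, so that
\[
\delta_g(w,w')^2=\min_y\bigl(|y-w|^2+|gy-w'|^2\bigr).
\]

\begin{lem}\label{point}
\begin{enumerate}
\item $\Omega(x,Y\cdot x)=0$ for all $Y\in\f h$.
\item There is $c>0$ such that $\delta_h(x,x)\ge c\min(1,\max_j\|h_j-1\|)$ for all $h\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{moment} and $x_{j+1}x_{j+1}^*=X_j=x_j^*x_j$.

For (2) we may assume that $\delta=\delta_h(x,x)$ is smaller than a constant depending only on $x$. Choose $y$ such that $y$ and $z=h\cdot y$ are both within $\delta$ of $x$. Set $h_k=1$. Then $h_{j-1}y_j=z_jh_j$, that is,
\[
(h_{j-1}-1)y_j=z_j(h_j-1)+(z_j-y_j).
\]
Since $x_j$ is surjective and $\delta$ is small, $y_j$ has a right inverse of bounded norm. Therefore $\|h_{j-1}-1\|\le C(\|h_j-1\|+\delta)$. Descending induction gives $\|h_j-1\|\le C'\delta$ for all $j$.
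\end{proof}

\section{Oscillator Representations and Convergence}

In this section we bound the matrix coefficients of $\omega$ and define the form $B$. We write $\lesssim$ for an inequality up to a constant factor that does not depend on the group elements.

\subsection{Coherent states}

We use the following standard facts \cite[Chapters 1 and 4]{fo}. Let $(E,\Omega)$ be a symplectic space of dimension $2\nu$, with a Euclidean norm for which $\Omega$ has an orthogonal matrix. The Weyl operators $T(w)$, $w\in E$, are unitary on $L^2(\R^\nu)$ and preserve the Schwartz space, which we denote by $\mc S_E$. The same holds for the operator $\omega(g)$ attached, up to a phase, to $g\in Sp(E)$. They satisfy
\begin{equation}\label{weyl}
T(w)T(w')=e^{\kappa\Omega(w,w')}T(w+w'),\qquad\omega(g)T(w)=T(gw)\omega(g),\qquad\kappa:=\pi\sqrt{-1}.
\end{equation}
Let $\phi_0$ be the unit Gaussian and $\phi_w=T(w)\phi_0$. Then $\ip{\phi_w}{\phi_0}=e^{-\pi|w|^2/2}$. Every $\phi\in\mc S_E$ equals $\int_E\ip\phi{\phi_w}\phi_w\,dw$, and
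\[
p_M(\phi)=\int_E|\ip\phi{\phi_w}|(1+|w|)^M\,dw
\]
is a continuous seminorm on $\mc S_E$. The Wigner function of $\omega(g)\phi_w$ is $y\mapsto2^\nu e^{-2\pi|g^{-1}y-w|^2}$. By Moyal's formula, $|\ip\phi\psi|^2$ is the integral of the product of the Wigner functions of $\phi$ and $\psi$.

If $g$ has singular values $e^{b_1},\dots,e^{b_{2\nu}}$, then $\sum b_i=0$, and we put
\begin{equation}\label{D}
D(g)=\det\Bigl(\frac{1+g^{\mathsf T}g}2\Bigr)^{-1/4}=\prod_i(\cosh b_i)^{-1/4}\lesssim\exp\Bigl(-\frac14\sum_i|b_i|\Bigr).
\end{equation}

\begin{lem}\label{gauss}
For each $M\ge0$ there is $C_M$ such that, for all $g\in Sp(E)$, $w\in E$ and $\phi,\psi\in\mc S_E$,
\[
|\ip{\omega(g)T(w)\phi}{T(w)\psi}|\le C_M\,p_M(\phi)\,p_M(\psi)\,D(g)\,(1+\delta_g(w,w))^{-M}.
\]
\end{lem}

\begin{proof}
By Moyal's formula and completion of the square,
\[
|\ip{\omega(g)\phi_v}{\phi_{v'}}|^2=4^\nu\int_Ee^{-2\pi(|y-v|^2+|gy-v'|^2)}\,dy=D(g)^2e^{-2\pi\delta_g(v,v')^2}.
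\]
Expanding $\phi$ and $\psi$, we see that the coefficient in the lemma is at most
\[
D(g)\iint|\ip\phi{\phi_a}|\,|\ip\psi{\phi_b}|\,e^{-\pi\delta_g(w+a,w+b)^2}\,da\,db.
\]
Now use $1+\delta_g(w,w)\le(1+\delta_g(w+a,w+b))(1+|a|)(1+|b|)$.
\end{proof}

The derivatives $dT(w)$ generate the Weyl algebra $\mc A$ of $E$, which is filtered by degree. Its associated graded algebra is the algebra of polynomials on $E_\C$. We normalize the symbol $\sigma_r(a)$ of $a\in\mc A_r$ by the rule
\begin{equation}\label{symbol}
T(ty)^{-1}a\,T(ty)=t^r\sigma_r(a)(y)+\sum_{i<r}t^ia_i\qquad(y\in E,\ t\in\R),
\end{equation}
where the $a_i\in\mc A$ do not depend on $t$. For $A\in\f{sp}(E)$ we have $\omega(A)\in\mc A_2$, and differentiating \eqref{weyl} shows that its symbol is $-\kappa\Omega(y,Ay)$.

\subsection{Dual pairs}

Let $\omega_j$ be the oscillator representation of $\wt G_{j-1}\times\wt G_j$ on $\mc S_{W_j}$. We normalize it so that the orthogonal group acts linearly in the Schr\"odinger model given by a Lagrangian of the symplectic member. The nontrivial element in the kernel of the metaplectic covering then acts by $(-1)^n$, where $n$ is the dimension of the orthogonal member. An orthogonal splitting $V_j=U\oplus U'$ gives $\omega_j|_{\wt G_{j-1}}=\omega_U\otimes\omega_{U'}$, where $\omega_U$ is the oscillator representation for $\Hom(U,V_{j-1})$.

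By \eqref{moment}, for $u\in U_r(\f g_{j-1})$ and $v\in U_r(\f g_j)$ we have
\begin{equation}\label{symbols}
\sigma_{2r}(\omega_j(\check u))(y)=\kappa^r\sigma_r(u)(yy^*),\qquad\sigma_{2r}(\omega_j(v))(y)=\kappa^r\sigma_r(v)(y^*y).
\end{equation}

Put $\mc S_j=\mc S_{W_1\oplus\dots\oplus W_j}$. By the congruence in \eqref{good}, the covering kernel of $\wt G_i$ acts trivially on $\omega_i\otimes\omega_{i+1}$. So $\omega=\omega_1\otimes\dots\otimes\omega_j$ is a smooth representation of $H_j\times\wt G_j$ on $\mc S_j$.

\subsection{Convergence}

\begin{no}
The logarithms of the singular values of $g\in G_j$ on $V_j$ are $\pm a_1,\dots,\pm a_r$ and zeros, where $a_1\ge\dots\ge a_r\ge0$ are the Cartan coordinates of $g$. For $s>0$ let $N_g(s)=\#\{i:a_i>s\}$. Put
\[
\ell(g)=\sum_ia_i=\int_0^\infty N_g\,ds,\qquad J(g)=\exp\int_0^\infty N_g\,(n_j-\epsilon_j-N_g)\,ds.
\]
\end{no}

We have $\log J(g)=\sum_i(n_j-\epsilon_j+1-2i)a_i$, which is the sum of the positive restricted roots, with multiplicity. So the Haar density in Cartan coordinates is $\lesssim J$, and
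\begin{equation}\label{haar}
\int_{G_j}e^{-\eta\ell(g)}J(g)^{-1}\,dg<\infty\qquad(\eta>0).
\end{equation}
Let $D_j$ be the function \eqref{D} for the action of $G_{j-1}\times G_j$ on $W_j$.

\begin{lem}\label{step}
For $g\in G_{j-1}$, $g'\in G_j$ and $0\le\eta\le\frac12$,
\[
D_j(g,g')\,J(g)^{1/2}J(g')^{1/2}\lesssim e^{(\gamma_j-\eta)(\ell(g')-\ell(g))}.
\]
\end{lem}

\begin{proof}
Write $N=N_g$ and $N'=N_{g'}$. The logarithms of the singular values on $W_j$ are the differences $b-b'$, where $b$ and $b'$ run over those of $g$ and $g'$. For almost every $s>0$, the number of pairs $(b,b')$ separated by $s$ is $N(n_j-N')+N'(n_{j-1}-N)$, and the same number are separated by $-s$. So by \eqref{D},
\[
D_j(g,g')\lesssim\exp\Bigl(-\frac12\int_0^\infty\bigl[N(n_j-N')+N'(n_{j-1}-N)\bigr]ds\Bigr).
\]
Since $\epsilon_{j-1}=-\epsilon_j$, multiplying the right side by $J(g)^{1/2}J(g')^{1/2}$ gives
\[
\exp\int_0^\infty\Bigl[\gamma_j(N'-N)-\frac12(N'-N)^2\Bigr]ds.
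\]
Finally $\frac12(N'-N)^2\ge\eta(N'-N)$, because $N'-N$ is an integer.
\end{proof}

Let $\Phi_0=1$ on the trivial group $G_0$, and $\Phi_j(g')=\int_{G_{j-1}}D_j(g,g')\Phi_{j-1}(g)\,dg$. Since $D$ is multiplicative in direct sums, $\Phi_j(g')=\int_{H_j}D(h,g')\,dh$ for the action on $W_1\oplus\dots\oplus W_j$.

\begin{thm}\label{conv}
For $1\le j\le k$ and $0<\eta<\frac12$, we have $\Phi_j\lesssim J^{-1/2}e^{(\gamma_j-\eta)\ell}$ on $G_j$. In particular $D$ is integrable on $H$.
\end{thm}

\begin{proof}
Choose $\eta<\eta'<\frac12$. Then $\Phi_{j-1}\lesssim J^{-1/2}e^{(\gamma_j-\eta')\ell}$. This is trivial for $j=1$, and for $j>1$ it follows by induction from $\gamma_{j-1}\le\gamma_j$. Lemma~\ref{step} now gives
\[
\Phi_j(g')\lesssim J(g')^{-1/2}e^{(\gamma_j-\eta)\ell(g')}\int_{G_{j-1}}e^{-(\eta'-\eta)\ell(g)}J(g)^{-1}\,dg,
\]
and the integral is finite by \eqref{haar}.
\end{proof}

\begin{defn}
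For $\phi,\psi\in\mc S_j$ put $B_j(\phi,\psi)=\int_{H_j}\ip{\omega(h)\phi}\psi\,dh$, and let
\[
I_j=\{u\in U(\f g_j):B_j(\omega(u)\phi,\psi)=0\text{ for all }\phi,\psi\in\mc S_j\}.
\]
Write $B=B_k$.
\end{defn}

By Lemma~\ref{gauss} with $w=0$ and Theorem~\ref{conv}, the integral converges absolutely, and
\begin{equation}\label{coef}
|B_j(\omega(g)\phi,\psi)|\le C_0\,p_0(\phi)\,p_0(\psi)\,\Phi_j(g)\qquad(g\in\wt G_j).
\end{equation}
Thus $B_j$ is continuous. It is $\wt G_j$-invariant. As $H_j$ is unimodular, $B_j$ is Hermitian and is $H_j$-invariant in each variable separately. The set $I_j$ is a $G_j$-stable two-sided ideal. By Fubini's theorem, for $\phi,\phi'\in\mc S_j$ and $\psi,\psi'\in\mc S_{W_{j+1}}$,
\begin{equation}\label{fubini}
B_{j+1}(\phi\otimes\psi,\phi'\otimes\psi')=\int_{G_j}B_j(\omega(g)\phi,\phi')\,\ip{\omega_{j+1}(g)\psi}{\psi'}\,dg.
\end{equation}
The integrand does not depend on the lift of $g$ to $\wt G_j$.

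\section{Nonvanishing by Laplace's Method}\label{nonvan}

We now evaluate $B$ on vectors translated far out in the direction of $x$. Let $dY$ be the Lebesgue measure on $\f h$ that matches $dh$ at the identity.

\begin{thm}\label{laplace}
For $\phi,\psi\in\mc S_k$,
\[
\lim_{t\to\infty}t^{\dim H}B\bigl(T(tx)\phi,T(tx)\psi\bigr)=\int_{\f h}\ip{T(Y\cdot x)\phi}\psi\,dY,
\]
and the integral on the right converges absolutely.
\end{thm}

\begin{proof}
Let $F_t(h)=\ip{\omega(h)T(tx)\phi}{T(tx)\psi}$, and fix $M>\dim H$. By Lemma~\ref{gauss},
\[
|F_t(h)|\le C\,D(h)\,(1+t\,\delta_h(x,x))^{-M}.
\]
Let $\f b$ be a small open ball about $0$ in $\f h$. By Lemma~\ref{point}(2), $\delta_h(x,x)$ has a positive lower bound outside $\exp\f b$. Since $D$ is integrable, the integral of $F_t$ over that region is $O(t^{-M})$, and does not affect the limit.

On $\exp\f b$ substitute $h=\exp(Y/t)$. The measure $t^{\dim H}dh$ becomes $dY$ times a bounded density that tends to $1$. By Lemma~\ref{point}(2) and $D\le1$, the integrand is at most $C(1+c'|Y|)^{-M}$ for some $c'>0$. By dominated convergence it remains to find its pointwise limit. From \eqref{weyl},
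\[
F_t(h)=e^{-\kappa t^2\Omega(x,h\cdot x)}\,\ip{T(t(h\cdot x-x))\,\omega(h)\phi}\psi.
\]
Here $\omega(h)\phi\to\phi$ and $t(h\cdot x-x)\to Y\cdot x$. Moreover
\[
t^2\Omega(x,h\cdot x)=t\,\Omega(x,Y\cdot x)-\tfrac12\Omega(Y\cdot x,Y\cdot x)+O(t^{-1}).
\]
The first term vanishes by Lemma~\ref{point}(1), and the second because $\Omega$ is skew.
\end{proof}

\begin{cor}\label{lower}
The form $B$ is nonzero, and $X\in\mc V(I_k)$.
\end{cor}

\begin{proof}
Let $u\in U_r(\f g)$. By \eqref{symbol}, \eqref{symbols} and $x_k^*x_k=X$, there are $\psi_i\in\mc S_k$, independent of $t$, such that
\[
\omega(u)\phi_{tx}=T(tx)\Bigl(t^{2r}\kappa^r\sigma_r(u)(X)\,\phi_0+\sum_{i<2r}t^i\psi_i\Bigr).
\]
Applying Theorem~\ref{laplace} to each term, we get
\[
\lim_{t\to\infty}t^{\dim H-2r}B(\omega(u)\phi_{tx},\phi_{tx})=\kappa^r\sigma_r(u)(X)\int_{\f h}e^{-\pi|Y\cdot x|^2/2}\,dY.
\]
The last integral is positive. Taking $u=1$ shows that $B\ne0$. Taking $u\in I_k$ shows that $\sigma_r(u)(X)=0$.
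\end{proof}

\section{Construction, Unitarity and Infinitesimal Character}

The remaining properties are proved by induction on $j$. At the start, $\mc S_1=\C$ with its usual inner product and the trivial action, and $I_1=\f g_1U(\f g_1)$.

\subsection{Unitarity}

We need the matrix form of a theorem of Godement \cite{go}. Its proof is in the Appendix.

\begin{lem}\label{godement}
Let $\tau,\tau'$ be unitary representations of a unimodular Lie group $\Gamma$. Let $v_1,\dots,v_s$ and $v_1',\dots,v_s'$ be vectors in them such that all the functions $\ip{\tau(g)v_b}{v_a}$ and $\ip{\tau'(g)v'_b}{v'_a}$ lie in $L^2(\Gamma)$. Then
\[
\int_\Gamma\sum_{a,b}\ip{\tau(g)v_b}{v_a}\ip{\tau'(g)v_b'}{v_a'}\,dg\ge0.
\]
\end{lem}

\begin{thm}\label{pos}
Each $B_j$ is positive semidefinite. Hence the Hilbert completion of $\mc S_j$ modulo the radical of $B_j$ is a unitary representation $\Pi_j$ of $\wt G_j$.
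\end{thm}

\begin{proof}
The second assertion follows from the first, since $B_j$ is invariant and continuous. Assume both for some $j<k$. Choose an orthogonal splitting $V_{j+1}=U\oplus U'$ into formed spaces with
\[
\dim U\ge c_j-\epsilon_j=2\gamma_j,\qquad\dim U'\ge n_j-\epsilon_j.
\]
To see that this is possible, first let $\epsilon_j=-1$. Then $V_{j+1}$ is orthogonal, and $\dim U'=n_j+1$ leaves $\dim U=c_{j+1}-1\ge c_j+1$. If $\epsilon_j=1$, let $\dim U'$ be whichever of $n_j-1$ and $n_j$ is even. This leaves $\dim U\ge c_{j+1}\ge c_j$.

By Lemma~\ref{gauss} and \eqref{D}, the coefficients of Schwartz vectors in $\omega_U$ are $\lesssim e^{-\frac12\ell\dim U}$ on $\wt G_j$, and likewise for $U'$. Let $\tau=\Pi_j\otimes\omega_U$ and $\tau'=\omega_{U'}$. By \eqref{coef} and Theorem~\ref{conv} with $\eta=\frac14$, the coefficients of $\tau$ on products of Schwartz vectors are $\lesssim J^{-1/2}e^{-\ell/4}$. Since $J\le e^{(n_j-\epsilon_j-1)\ell}$, those of $\tau'$ on Schwartz vectors are $\lesssim J^{-1/2}e^{-\ell/2}$. By \eqref{haar}, both are square integrable.

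Lemma~\ref{godement} and \eqref{fubini} now give $B_{j+1}(\xi,\xi)\ge0$ whenever $\xi$ is a finite sum of products of Schwartz vectors from the three factors. Such $\xi$ are dense in $\mc S_{j+1}$, and $B_{j+1}$ is continuous.
\end{proof}

\subsection{Infinitesimal character}

Fix $j<k$, and let $\mc A$ be the Weyl algebra of $W_{j+1}$. By the first fundamental theorem of invariant theory, the $G_j$-invariant polynomials on $(W_{j+1})_\C$ are the polynomials in $y^*y$. By \eqref{symbols} and induction on the degree, this gives Howe's description of the invariants \cite{ho}:
\begin{equation}\label{fft}
\mc A_{2r+1}^{G_j}=\omega_{j+1}(U_r(\f g_{j+1})).
\end{equation}
The same holds with the two groups exchanged. Let $\mc R$ be the right ideal of $\mc A$ generated by the $\omega_{j+1}(\check u)$ with $u\in I_j$. It is $G_j$-stable.

\begin{lem}\label{ideal}
If $v\in U(\f g_{j+1})$ and $\omega_{j+1}(v)\in\mc R$, then $v\in I_{j+1}$.
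\end{lem}

\begin{proof}
The form $B_{j+1}$ is $G_j$-invariant in its first variable. Differentiating repeatedly, we get
\[
B_{j+1}(\phi\otimes\omega_{j+1}(\check u)\psi,\phi'\otimes\psi')=B_{j+1}(\omega(u)\phi\otimes\psi,\phi'\otimes\psi')\qquad(u\in U(\f g_j)).
\]
For $u\in I_j$ the right side vanishes by \eqref{fubini}. Since $\psi$ is arbitrary, density and continuity show that $\mc R$ maps $\mc S_{j+1}$ into the radical of $B_{j+1}$.
\end{proof}

\begin{lem}[Przebinda \cite{pr96}]\label{capelli}
For each $z'\in U(\f g_{j+1})^{G_{j+1}}$ there is $z\in U(\f g_j)^{G_j}$ such that $\omega_{j+1}(z')=\omega_{j+1}(z)$ and $\chi_\lambda(z)=\chi_{\lambda'}(z')$ for all $\lambda$, where $\lambda'=(\mc I_{\epsilon_{j+1}}(c_{j+1}),\lambda)$.
\end{lem}

\begin{proof}
We recall the argument. By \eqref{fft} with the groups exchanged, $\omega_{j+1}(z')=\omega_{j+1}(z)$ for some $z\in U(\f g_j)$. We may replace $z$ by its $G_j$-invariant component. This identity in $\mc A$ depends only on the complexified dual pair, so we may test it on the real form $(O(n),Sp_{2l}(\R))$ with $O(n)$ compact. By \cite{kv}, for every partition $\mu$ with at most $\min(\lfloor n/2\rfloor,l)$ parts, the oscillator representation of that pair has an irreducible summand with infinitesimal characters
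\[
(\mu_i+\tfrac n2-i)_{1\le i\le\lfloor n/2\rfloor}\qquad\text{and}\qquad(\mu_i+\tfrac n2-i)_{1\le i\le l}.
\]
If $\lambda$ is the one belonging to $\f g_j$, the other is $\lambda'$ up to order and signs. These $\lambda$ are Zariski dense, because $\rank\f g_j\le\rank\f g_{j+1}$.
\end{proof}

\begin{thm}\label{inf}
Let $\lambda_j=(\mc I_{\epsilon_j}(c_j),\dots,\mc I_{\epsilon_1}(c_1))$. Then $\ker\chi_{\lambda_j}\subset I_j$.
\end{thm}

\begin{proof}
This holds for $j=1$, since $\lambda_1=\rho(\f g_1)$. Assume it for $j$. If $z'\in\ker\chi_{\lambda_{j+1}}$, then the element $z=\check z$ of Lemma~\ref{capelli} lies in $\ker\chi_{\lambda_j}\subset I_j$. So $z'\in I_{j+1}$ by Lemma~\ref{ideal}.
\end{proof}

\section{Associated Varieties and the Sets $\mc N(\mc O)$}

Corollary~\ref{lower} bounds the associated variety from below. We now bound it from above and finish the proofs.

\subsection{The upper bound}

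\begin{thm}\label{upper}
$\mc V(I_j)$ lies in the cone $Z_j=\{Y\in(\f g_j)_\C:\rank Y^i\le n_{j-i}\text{ for }1\le i\le j\}$. In particular, by \textup{(Y1)}, $\mc V(I_k)\subset\overline{\mc O_\bd}$.
\end{thm}

\begin{proof}
For $j=1$ both sets are $\{0\}$. Assume the claim for $j$. Let $f$ be a homogeneous polynomial of positive degree that vanishes on $Z_{j+1}$. It suffices to show that a power of $f$ is the symbol of an element of $I_{j+1}$.

Let $y\in(W_{j+1})_\C$. Since $(y^*y)^i=y^*(yy^*)^{i-1}y$, the condition $yy^*\in Z_j$ implies $y^*y\in Z_{j+1}$. So $f(y^*y)=0$ whenever $yy^*\in\mc V(I_j)$. By the Nullstellensatz we may replace $f$ by a power, of degree $r$ say, such that
\[
f(y^*y)=\sum_\alpha\sigma_{r_\alpha}(u_\alpha)(yy^*)\,q_\alpha(y).
\]
Here $u_\alpha\in I_j\cap U_{r_\alpha}(\f g_j)$, and $q_\alpha$ is homogeneous of degree $2r-2r_\alpha$. By \eqref{symbols}, some $a\in\mc R\cap\mc A_{2r}$ has symbol $\kappa^rf(y^*y)$. This symbol is $G_j$-invariant. The space $\mc R\cap\mc A_{2r}$ is a finite-dimensional algebraic representation of $G_j$, hence completely reducible, so we may take $a$ to be invariant.

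Choose $v\in U_r(\f g_{j+1})$ with $\sigma_r(v)=f$. Then $a-\omega_{j+1}(v)\in\mc A_{2r-1}^{G_j}$. By \eqref{fft}, it equals $\omega_{j+1}(v')$ for some $v'\in U_{r-1}(\f g_{j+1})$. Lemma~\ref{ideal} gives $v+v'\in I_{j+1}$, and $\sigma_r(v+v')=f$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{three}]
Let $\Pi=\Pi_k$. The map $\mc S_k\to\Pi$ is continuous and equivariant, so its image $\mc D$ is a dense space of smooth vectors. The annihilator of $\mc D$ is $I_k$. Since $B$ is Hermitian and invariant, $I_k$ is stable under the formal adjoint $u\mapsto u^\dagger$. For $u\in I_k$, a smooth vector $\xi$, and $\xi'\in\mc D$, we get $\ip{u\xi}{\xi'}=\ip\xi{u^\dagger\xi'}=0$. Hence $\Ann\Pi=I_k$.

By Theorem~\ref{inf}, $\Pi$ has the stated infinitesimal character. By Corollary~\ref{lower} and Theorem~\ref{upper},
\[
X\in\mc V(\Ann\Pi)\subset\overline{\mc O_\bd}.
\]
Let $\mc N(\mc O)$ be the set given by Lemma~\ref{irr}. If $G$ is symplectic, the covering kernel acts on $\Pi$ by $(-1)^{n_{k-1}}=(-1)^{m_1}$, which proves the last assertion.
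\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Since $\mc O_\bd$ is rigid, the $m_i$ are distinct by (Y4). Since it is special, they are then even by (Y3). So $\bd$ is good, and Theorem~\ref{three} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
As in \cite{he}, we use parabolic induction. Let $P=LN$ be a parabolic subgroup of $G$ and $\tau$ an irreducible unitary representation of $L$. Then $\Ind_P^G\tau$ is unitary of finite length, and by the theorem of Barbasch and Vogan \cite{bv80} (see also \cite{ba}),
\begin{equation}\label{induced}
\mc V(\Ann\Ind_P^G\tau)=G_\C\cdot\bigl(\mc V(\Ann\tau)+\f n_\C\bigr).
\end{equation}
For disconnected $G$ this follows by restriction to the identity component.

Delete pairs of equal columns from $\bd$, of lengths $a_1,\dots,a_s$, until the remaining diagram $\bd'$ has distinct columns. By (Y3) these columns are all even in types $C$ and $D$, and all odd in type $B$. So $\bd'$ is good or empty.

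Put $a=\sum a_i$. If $G=Sp_{2n}(\R)$, let $G'=Sp_{2n-2a}(\R)$. If $G=O(p,q)$, note that $\bd'$ has as many odd rows as $\bd$, hence at least $|p-q|$ by (Y2). Thus $p+q-2a\ge|p-q|$, so $a\le\min(p,q)$, and we let $G'=O(p-a,q-a)$. In both cases $\mc O_{\bd'}$ meets $\f g'$ by (Y2).

Theorem~\ref{three} gives an irreducible unitary representation of $G'$ with associated variety $\overline{\mc O_{\bd'}}$. (If $\bd'$ is empty, take the trivial representation.) Extend it trivially to a representation $\tau$ of $L=\prod_iGL_{a_i}(\R)\times G'$. By (Y4) and induction in stages, the right side of \eqref{induced} is $\overline{\mc O_\bd}$. As in Lemma~\ref{irr}, some irreducible summand has the same associated variety.
\end{proof}

\section{Perspectives}

The proof of Theorem~\ref{laplace} uses only the integrability of $D$ on $H$ and the two properties in Lemma~\ref{point}. It therefore applies to any other closed subgroup of a symplectic group that has these properties and over which the oscillator representation splits. Positivity is less formal, since Theorem~\ref{pos} uses the chain one link at a time. It would be interesting to have a condition on the pair $(H,W)$ alone that makes $B$ positive.

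\section*{Appendix: Square Integrable Positive Definite Functions}

\begin{proof}[Proof of Lemma~\ref{godement}]
Let $\mc H$ be the space of square integrable $s\times s$ matrix functions on $\Gamma$, with $\ip f{f'}=\int\tr(ff'^\dagger)$, where $\dagger$ is the Hermitian adjoint. Let $S$ map the standard basis of $\C^s$ to the $v_a$. Let $S'$ map it to the $v'_a$, regarded as vectors in the conjugate representation $\bar\tau'$. Put
\[
P(g)=S^\dagger\tau(g)S,\qquad Q(g)=S'^\dagger\bar\tau'(g)S'.
\]
Then $P,Q\in\mc H$, and we must show that $\ip PQ\ge0$.

For a continuous compactly supported matrix function $f$, the convolutions $P*f$ and $f*Q$ lie in $\mc H$. With Hilbert--Schmidt norms,
\[
\ip{P*f}f=\Bigl\|\int\tau(g)^{-1}Sf(g)\,dg\Bigr\|^2,\qquad\ip{f*Q}f=\Bigl\|\int\bar\tau'(g)S'f(g)^\dagger\,dg\Bigr\|^2.
\]
So $f\mapsto P*f$ and $f\mapsto f*Q$ are densely defined nonnegative operators. Let $A$ and $A'$ be their Friedrichs extensions.

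Let $\mc M$ be the von Neumann algebra generated by left translations and by left multiplication by constant unitary matrices. By the commutation theorem for the regular representation \cite[\S13.10]{di}, tensored with the matrix algebra, its commutant $\mc M'$ is generated by the corresponding right operations. The right operations preserve the operator $f\mapsto P*f$ and its domain, so they commute with $A$. Hence the spectral projections of $A$ lie in $\mc M''=\mc M$. In the same way, those of $A'$ lie in $\mc M'$. Thus $A$ and $A'$ have a joint spectral measure on $[0,\infty)^2$, and therefore
\[
\ip{P*f}{f*Q}=\ip{Af}{A'f}\ge0.
\]
Let $f$ run through an approximate identity times the identity matrix. Then $P*f\to P$ and $f*Q\to Q$ in $\mc H$, so $\ip PQ\ge0$.
\end{proof}

\end{document}
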